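\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\head}[1]{\paragraph{\underline{#1}:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Exact PT phase diagram of the inverted triple-well: Hill discriminant, reality threshold, and exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the PT phase diagram of the inverted triple-well, and of every real even sextic potential unbounded below, for all values of $\hbar$. The product of the PT-symmetric spectral determinant with that of the problem rotated by a right angle turns out to be an affine function of a Hill discriminant. This gives a sharp threshold for PT-symmetry breaking. For the triple-well with bounce action $S_1$ and bion action $S_2$, the whole spectrum is real and simple whenever $S_2-2S_1\le\hbar\log4$. Above the threshold, we prove that each pair of levels leaves the real axis across exactly one analytic curve of square-root exceptional points, that the pairs do so in order of energy, and that no other degeneracy occurs. We derive the exact equation and the exact slope of these curves. The algebraic bounce--bion relation proposed by Kamata, Misumi, Pazarba\c{s}\i{} and Taya locates them correctly at leading order, but it never holds at an exceptional point. The non-perturbative correction, which was argued to vanish there, is non-zero and of three-instanton order. The proofs use neither Borel summation nor numerical input.}

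\begin{document}
\maketitle

\section{Introduction}

A real even potential that falls to $-\infty$ defines a PT-symmetric eigenvalue problem \cite{BB} once the wave is required to enter from one side and leave on the other. Its real eigenvalues are the energies of reflectionless transmission \cite{ABB}. As the potential is deformed, two of them can merge at an \textit{exceptional point} and become complex \cite{SBS}. To describe this breaking of PT symmetry, one needs to know when it can happen, which levels take part, and whether they ever return to the real axis.

Kamata, Misumi, Pazarba\c{s}\i{} and Taya \cite{KMPT} applied exact WKB analysis to $-\frac{\hbar^2}{2}\partial_x^2+V$ with the inverted triple-well (ITW) potential
\begin{equation}\label{ITW}
V=-\tfrac12(x^2-4)(x^2-x_0^2)^2,\qquad 0<x_0<2 .
\end{equation}
Their median quantization condition (QC) is quadratic in the perturbative Voros symbol $\Pi_A$. They identified the exceptional points with the zeros of its discriminant,
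\begin{equation}\label{old}
\Pi_{B_2}=\frac{\Pi_{B_1}^2}{4(1+\Pi_{B_1})},
\end{equation}
where $\Pi_{B_1}$ and $\Pi_{B_2}$ are the bounce and bion symbols, and they concluded that the non-perturbative correction $J_{\rm NP}$ vanishes there. However, $\Pi_{B_1}$ and $\Pi_{B_2}$ depend on the unknown energy. A double root in $\Pi_A$ need not be a double root in the energy, and the sign of the discriminant does not count the complex solutions. The number, order and exact position of the transitions therefore remained to be established.

\head{Scope of this paper} We settle these questions for
\begin{equation}\label{ode}
\psi''+q\,\psi=0,\qquad q=z^2(z^2-g)^2+\beta z^2+\lambda,\qquad g,\beta\in\mathbb R .
\end{equation}
Up to scaling and a shift of the energy, this is the general real even sextic potential unbounded below. The ITW at energy $E$ corresponds to $x=\hbar^{1/4}z$ and
\begin{equation}\label{map}
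g=\frac{2+x_0^2}{\hbar^{1/2}},\qquad \beta=\frac{4(x_0^2-1)}{\hbar}=\frac{S_2-2S_1}{\pi\hbar},\qquad \lambda=\frac{2E-4x_0^4}{\hbar^{3/2}} .
\end{equation}
Here $S_1=2\int_{x_0}^2\sqrt{2V}dx$ and $S_2=2\int_{-x_0}^{x_0}\sqrt{2V}dx$ are the bounce and bion actions, so that $S_2-2S_1=2\int_{-2}^2(x_0^2-x^2)\sqrt{4-x^2}\,dx=4\pi(x_0^2-1)$. We prove the following.

\begin{itemize}
\item[\bf R1.] \textit{Reality threshold.} The PT-symmetric spectrum consists of pairs $N=0,1,2,\dots$, ordered by real part. All eigenvalues are real and simple if
\begin{equation}
\beta\le\beta_*=\frac{2}{\pi}\log2,\qquad\text{which for the ITW reads}\qquad x_0^2\le1+\frac{\hbar\log2}{2\pi}.
\end{equation}

\item[\bf R2.] \textit{Phase diagram.} For $\beta>\beta_*$ there are real-analytic, strictly decreasing functions $g_0(\beta)<g_1(\beta)<\cdots$, which tend to $+\infty$ as $N\to\infty$ and as $\beta\downarrow\beta_*$. Pair $N$ is real and simple for $g<g_N(\beta)$, has a square-root exceptional point at $g=g_N(\beta)$, and is non-real and simple for $g>g_N(\beta)$. In particular, the constant $\beta_*$ is optimal.

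\item[\bf R3.] \textit{Exceptional-point equation.} The exceptional points are given exactly by \eqref{EP} below. Relation \eqref{old} holds at none of them: a real eigenvalue satisfying it is always simple. At every exceptional point, $J_{\rm NP}\ne0$.

\item[\bf R4.] \textit{Location in the ITW.} At fixed $\hbar$, pair $N$ has at most one exceptional point $x_0=x_{{\rm cr},N}$. For fixed $N$ and small $\hbar$ it exists, and
\begin{equation}\label{asym}
x_{{\rm cr},N}^2=1+\frac{\hbar}{2\pi}\Big[\log2+\Delta^*_N\,(1+o(1))\Big],\qquad
J_{\rm NP}=\frac{(\Delta^*_N)^3}{2\pi}\log\frac1\hbar\,(1+o(1)),
\end{equation}
where
\begin{equation}
\Delta^*_N=\frac{\sqrt{2\pi}}{N!}\;2^{-\frac13-\frac{\sqrt3}{2\pi}}\Big(\frac{9\sqrt3}{\hbar}\Big)^{N+\frac12}e^{-\frac{3\sqrt3}{2\hbar}} .
\end{equation}
\end{itemize}

\head{Comparison with related literature} The reality theorems of Dorey, Dunning and Tateo \cite{DDT} and of Shin \cite{Shin02} concern boundary conditions separated by one Stokes sector, whereas ours are separated by two. For such conditions, Shin proved reality for homogeneous potentials \cite{ShinHom}, which here is the point $g=\beta=0$. He also proved that in general only finitely many eigenvalues are non-real \cite{Shin11}.

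The best-studied transition is that of the cubic potential $i(x^3+\alpha x)$. Its level crossings were observed by Delabaere and Trinh \cite{DT} and analyzed rigorously by Eremenko and Gabrielov \cite{EG} and by Giachetti and Grecchi \cite{GG}. Ramond \cite{Ramond} recently enlarged its proven range of reality, and reports that the uniqueness of each crossing was assumed or left open in earlier work. Our results give both uniqueness and a sharp threshold for the sextic family. They do not apply to the cubic.

Several of our tools are classical. The Wronskian relation between adjacent sectors is due to Sibuya and Voros \cite{Sibuya,Voros}. The idea of combining it with a half-plane location of zeros comes from \cite{DDT,Shin02}, and monotone phases are exploited in \cite{Ramond}. Reading a non-Hermitian spectrum from a level line of a Lyapunov exponent is familiar from the Hatano--Nelson model \cite{HN,GK}. Section~\ref{sec:bilinear} is a scalar version of the contour argument showing that monodromy maps are symplectic \cite{Krichever,BT}. To our knowledge, the reduction to a Hill discriminant and the use of the symplectic identity to prove uniqueness of exceptional points are new.

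\head{Outline} Section~\ref{sec:review} states the results that we quote. Section~\ref{sec:setup} constructs the Hill discriminant. Section~\ref{sec:phases} proves R1 and R3, and Section~\ref{sec:EP} proves R2 and R4. Section~\ref{sec:end} discusses what remains open.

\section{Review of subdominant solutions and Hill discriminants}\label{sec:review}

A prime denotes a derivative in the coordinate, and a dot denotes $\partial_\lambda$. We write $W(u,v)=uv'-u'v$ and $F^\#(z,\lambda)=\overline{F(\bar z,\bar\lambda)}$. The open upper and lower half-planes are $\mathbb C_\pm$.

\subsection{Subdominant solutions}

Let $\Phi=\frac14z^4-\frac g2z^2+\frac\beta2\log z$. We use two facts from Theorems 6.1, 7.2, 19.1 and 20.1 of \cite{Sibuya} (see also Section 2 of \cite{Shin05}), applied after the rotation $z\to e^{i(2k+1)\pi/8}z$.

\begin{itemize}
\item[(S1)] For each $k\in\mathbb Z$, equation \eqref{ode} has a unique solution $y_k$, entire in $(z,\lambda,g,\beta)$, with
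\begin{equation}\label{sib}
y_k=z^{-3/2}e^{\pm i\Phi}\Big[1+\frac{2g\mp i(\lambda+g\beta)}{4z^2}+O(z^{-4})\Big],\qquad \pm=(-1)^k,
\end{equation}
in closed subsectors of $\frac{(k-1)\pi}4<\arg z<\frac{(k+2)\pi}4$. The expansion is locally uniform in the parameters and may be differentiated. The solution $y_k$ decays in the sector $\frac{k\pi}4<\arg z<\frac{(k+1)\pi}4$.
\item[(S2)] The functions $y_k(0)$ and $y_k'(0)$ have order $2/3$ in $\lambda$, and hence infinitely many zeros. Only finitely many zeros of $y_0(0)$ lie outside any given sector around $\arg\lambda=-\pi/4$.
\end{itemize}
With $W_{j,k}=W(y_j,y_k)$, it follows that $y_k^\#=y_{-1-k}$ and $W_{k,k+1}=-2i(-1)^k$.

If an entire function $F$ of order less than one has all its zeros $r_j$ in $\mathbb C_-$, Hadamard's factorization gives, on the real axis,
\begin{equation}\label{had}
-\partial_\lambda\arg F=\sum_j\frac{|\Im r_j|}{|\lambda-r_j|^2}.
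\end{equation}

\subsection{Hill discriminants}\label{sec:hill}

Let $T$ be a real entire function of order less than one. Assume that $T(\lambda)\in[-2,2]$ only for real $\lambda$, and that the zeros $t_j$ of $T$ are unbounded in both directions. The theorem of Marchenko and Ostrovskii \cite{MO} (see Section 2 of \cite{EY}) states that
\begin{equation}
T=2\cos\kappa ,
\end{equation}
where $\kappa$ maps $\mathbb C_+$ conformally onto a comb. The comb is $\mathbb C_+$ with a finite vertical slit, possibly of zero length, at each point of $\pi\mathbb Z$.

The zeros $t_j$ are simple, and $\dot T/T=\sum_j(\lambda-t_j)^{-1}$. Hence $T$ has no non-real critical points, and it has exactly one critical point, which is non-degenerate, between consecutive zeros. We call a maximal interval $I$ on which $T<0$ a \textit{lobe}, and $-\min_IT$ its \textit{depth}. The lobes correspond to the slits at the points $(2N+1)\pi$. We need two consequences.

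\begin{itemize}
\item[(H1)] For $c>0$, the roots of $T=-c$ form pairs, one for each lobe $I$. The pair starts at the endpoints of $I$ when $c=0$ and moves continuously with $c$. It consists of two simple roots in $I$, one double root in $I$, or two simple non-real conjugate roots, according as $c$ is less than, equal to, or greater than the depth. It is the full set of solutions of $\log(-T)=\log c$ in $\mathbb C_+\cup I\cup\mathbb C_-$, for the branch that is real on $I$.
\item[(H2)] For fixed $c\ge2$, the real parts of different pairs are strictly ordered in the same way as their lobes.
\end{itemize}

For (H1), the roots in $\overline{\mathbb C_+}$ are the preimages of $\kappa=(2N+1)\pi\pm s$ when $c=2\cos s$, and of $\kappa=(2N+1)\pi+is$ when $c=2\cosh s$. The latter point has two real preimages below the tip of the slit, one at the tip, and one non-real preimage above it. In $\mathbb C_+$, $\arg(-T)$ changes by $2\pi$ from one pair to the next.

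For (H2), we use $\Im\kappa=\frac1\pi\int_0^\pi\log|T-2\cos s|\,ds$. Each $T-2\cos s$ has order less than one and real zeros, so the integrand has a positive derivative with respect to $\Im\lambda$. Thus $\Re\dot\kappa>0$ in $\mathbb C_+$, and $\Re\lambda$ increases strictly along horizontal segments of the comb. It also increases along the base, and when we pass from the left side of a slit to its right side. All the pairs lie on one horizontal line, which proves (H2).

\section{Quantum mechanics of the inverted sextic}\label{sec:setup}

\subsection{Setup and the dual problem}

The solution $f=y_0$ moves to the right at $z\to+\infty$ with unit flux, and $f^\#(-z)$ moves to the right at $z\to-\infty$. The PT-symmetric boundary condition requires the two to be proportional. Left-moving waves give the same spectrum, by parity. Put $a=f(0)$ and $a_1=f'(0)$. The eigenvalues are then the zeros of the real entire function
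\begin{equation}
X=\tfrac12\big(a^\#a_1+aa_1^\#\big),
\end{equation}
and we count them with their order as zeros. Each eigenvalue has a single eigenfunction, so a multiple zero is an exceptional point.

The rotation $z=it$ maps \eqref{ode} to itself with $(g,\beta,\lambda)\to(-g,\beta,-\lambda)$. We call this the \textit{dual} problem and define
\begin{equation}
h(t)=y_{-1}(t;-g,\beta,-\lambda),\qquad b=h(0),\qquad b_1=h'(0),\qquad Y=\tfrac12\big(b^\#b_1+bb_1^\#\big).
\end{equation}
Thus $Y(\lambda;g)=X(-\lambda;-g)$. From $W_{-1,0}=2i$ we obtain
\begin{equation}\label{XY}
a^\#a_1=X+i,\qquad b^\#b_1=Y-i .
\end{equation}
Comparing the asymptotics \eqref{sib} gives
\begin{equation}\label{rot}
y_1(it)=e^{-3\pi i/4}e^{\pi\beta/4}\,h(t),\qquad y_2(it)=e^{-3\pi i/4}e^{-\pi\beta/4}\,h^\#(t).
\end{equation}
The relation $W_{0,1}=-2i$, evaluated at the origin, therefore becomes
\begin{equation}\label{wr}
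a_1b+i\,ab_1=-(1+i)\,\epsilon,\qquad \epsilon=e^{-\gamma},\qquad \gamma=\frac\pi4(\beta-\beta_*).
\end{equation}

\subsection{Two functional identities}

Define $\cE=a_1b-ab_1=U+iT$, where $U$ and $T$ are real entire functions. By \eqref{wr},
\begin{equation}\label{PR}
a_1b=-\epsilon+\tfrac{1+i}2\,\cE,\qquad ab_1=-\epsilon-\tfrac{1-i}2\,\cE .
\end{equation}
By \eqref{XY}, $(a_1b)(ab_1)^\#=(X+i)(Y+i)$. Inserting \eqref{PR}, we find
\[
(X+i)(Y+i)=\epsilon^2+(1-i)\epsilon T-\tfrac i2(T^2+U^2).
\]
Taking real and imaginary parts for real $\lambda$, and continuing analytically, gives
\begin{align}
XY&=\epsilon\,(T+2\cosh\gamma),\label{prod}\\
X+Y&=-\epsilon T-\tfrac12(T^2+U^2).\label{sum}
\end{align}

\subsection{The Hill discriminant}

We now check that $T$ satisfies the assumptions of Section~\ref{sec:hill}. Its order is at most $2/3$ by (S2).

\head{Flux balance} Let $\psi=c_+f+c_-f^\#$ and $\chi=d_+h^\#+d_-h$. Both are square integrable on $(0,\infty)$, and $\|\cdot\|$ denotes the corresponding norm. Integrating $(\Im\bar\psi\psi')'=-\Im\lambda\,|\psi|^2$ and its dual, we get
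\begin{equation}\label{flux}
\Im\bar\psi\psi'(0)=|c_+|^2-|c_-|^2+\Im\lambda\,\|\psi\|^2,\qquad
\Im\bar\chi\chi'(0)=|d_+|^2-|d_-|^2-\Im\lambda\,\|\chi\|^2 .
\end{equation}
The two functions have the same Cauchy data at the origin when $d=\mathsf Mc$, where
\begin{equation}
\mathsf M=\begin{pmatrix}b^\#&b\\ b_1^\#&b_1\end{pmatrix}^{-1}\begin{pmatrix}a&a^\#\\ a_1&a_1^\#\end{pmatrix}.
\end{equation}
Both matrices of Cauchy data have determinant $-2i$. Hence $\det\mathsf M=1$ and $\operatorname{tr}\mathsf M=(\cE-\cE^\#)/2i=T$.

If $T(\lambda)\in[-2,2]$, then $\mathsf M$ has an eigenvalue of modulus one. For its eigenvector, \eqref{flux} gives $\Im\lambda\,(\|\psi\|^2+\|\chi\|^2)=0$, so $\lambda$ is real.

\head{Monotone phases} For $\Im\lambda\ge0$, \eqref{flux} gives $\Im\bar aa_1\ge1$ and $\Im\bar bb_1\le-1$. Thus $a$, $b$ and $\cE=ab\,(a_1/a-b_1/b)$ have all their zeros in $\mathbb C_-$. On the space of real $(\lambda,g,\beta)$ we choose continuous phases
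\begin{equation}
\theta_a=-\arg a,\qquad\theta_b=-\arg b,\qquad\theta=\theta_a+\theta_b,\qquad\varphi=-\arg\cE .
\end{equation}
At $\lambda=g=\beta=0$ we have $h=f^\#$ and $\cE=2i$, and we fix $\varphi=-\pi/2$ there.

By \eqref{had}, $\dot\theta_a>0$ and $\dot\theta_b>0$. By (S2), $a$ has infinitely many zeros with positive real part, and each contributes at least $\pi/2$ to $\int_0^\infty\dot\theta_a\,d\lambda$. The mirror statement holds for $b$, so $\theta\to\pm\infty$ as $\lambda\to\pm\infty$. The difference $\varphi-\theta$ is bounded, because $a_1/a-b_1/b\in\mathbb C_+$. Using \eqref{had} again, $\dot\varphi>0$ and $\varphi$ runs over all of $\mathbb R$.

Since $T=-|\cE|\sin\varphi$ and $U=|\cE|\cos\varphi$, the zeros of $T$ are unbounded in both directions. The lobes are
\begin{equation}
I_N=\{\lambda\in\mathbb R:\ 2\pi N<\varphi<(2N+1)\pi\},\qquad N\in\mathbb Z .
\end{equation}
They depend continuously on $(g,\beta)$, and each contains exactly one zero of $U$.

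\head{Pairs} By \eqref{prod} and (H1) with $c=2\cosh\gamma$, the zeros of $XY$ form one pair for each lobe. We call the pair attached to $I_N$ \textit{pair $N$}.

At real points where $T\ge0$, \eqref{prod} and \eqref{sum} give $XY>0$ and $X+Y<0$. Both $X$ and $Y$ are therefore negative outside the lobes, and each has an even number of zeros in each lobe. Non-real zeros of either factor come with their conjugates. Consequently, \textit{each pair belongs entirely to $X$ or entirely to $Y$}.

\section{Exact conditions for broken and unbroken phases}\label{sec:phases}

\subsection{Reality up to the threshold}\label{sec:real}

Let $\gamma\le0$, so that $\epsilon\ge1$, and suppose that pair $N$ is not real and simple. Then $XY\ge0$ on $I_N$. It has at most one zero there, which is a double zero of one factor. Neither factor changes sign, so $X+Y<0$ throughout $I_N$.

On the other hand, $XY\ge0$ means that $|T|\le\epsilon+\epsilon^{-1}\le2\epsilon$ on $I_N$. At the zero of $U$, \eqref{sum} then gives
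\[
X+Y=|T|\big(\epsilon-\tfrac12|T|\big)\ge0 ,
\]
which is a contradiction. Hence all zeros of $XY$ are real and simple when $\beta\le\beta_*$.

\subsection{Separation of the two spectra}

We show that, for all $(g,\beta)$, pair $N$ belongs to $X$ exactly when $N\ge0$.

By the last statement of (H1) and Hurwitz's theorem, pair $N$ depends continuously on $(g,\beta)$. The parameters for which it belongs to $X$, and those for which it belongs to $Y$, thus form two disjoint closed sets that cover $\mathbb R^2$. It suffices to consider $g=\beta=0$, where all pairs are real by Section~\ref{sec:real}.

In that case $v(s)=f(e^{i\pi/8}s)$ decays and solves $-v''+s^6v=e^{i\pi/4}\lambda v$. For real $\lambda$, multiply by $e^{-i\pi/8}\bar v$, integrate, and take the real part. The result is
\begin{equation}
X=-\cos\frac\pi8\int_0^\infty\big(|v'|^2+(s^6-\lambda)|v|^2\big)ds .
\end{equation}
Thus $X$ has no zero with $\lambda\le0$, and $Y(\lambda)=X(-\lambda)$ has none with $\lambda\ge0$. Since $\varphi(0)=-\pi/2$, the lobes with $N\ge0$ lie in $\lambda>0$ and the others in $\lambda<0$. This proves the claim. Together with (H2) and Section~\ref{sec:real}, it proves R1.

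By (H2), every zero $\zeta$ of $Y$ has a smaller real part than every zero of $X$. Let $\lambda_{\min}$ be the least real part of a zero of $X$. On $[\lambda_{\min},\infty)$, every factor $|\lambda-\zeta|$ of the Hadamard product of $Y$ has a positive derivative and grows without bound. Therefore
\begin{equation}\label{mono}
Y<0\ \text{ and }\ \dot Y<0\ \text{ on }[\lambda_{\min},\infty),\qquad Y\to-\infty\ \text{ as }\lambda\to+\infty .
\end{equation}

\subsection{The exceptional-point equation}\label{sec:eq}

Let $\gamma>0$ and $N\ge0$. Eliminating $T$ between \eqref{prod} and \eqref{sum} gives
\begin{equation}\label{surf}
\epsilon^2U^2+(XY-1)^2=\epsilon^4-2\epsilon^2(X+Y),
\end{equation}
or equivalently
\begin{equation}\label{key}
X\big[2\epsilon^2-Y(2-XY)\big]=2\epsilon^2\big[-Y-\tfrac12U^2-\sinh2\gamma\big].
\end{equation}
On $\overline{I_N}$ we have $Y<0$ and $XY\le1+\epsilon^2<2$, so the bracket on the left is positive. The sign of $X$ is then that of the bracket on the right. Define
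\begin{equation}
M_N=\max_{\overline{I_N}}\big(-Y-\tfrac12U^2\big).
\end{equation}
As $X<0$ at the endpoints of $I_N$, the three cases of (H1) become the following.
\begin{itemize}
\item \textit{\underline{Unbroken phase}:} pair $N$ is real and simple if $\sinh2\gamma<M_N$.
\item \textit{\underline{Broken phase}:} pair $N$ is non-real if $\sinh2\gamma>M_N$.
\item \textit{\underline{Exceptional point}:} pair $N$ is a double eigenvalue if
\begin{equation}\label{EP}
\sinh\Big[\frac\pi2(\beta-\beta_*)\Big]=M_N .
\end{equation}
\end{itemize}

\head{Order of the transitions} If pair $N$ is real, then $-Y\ge\sinh2\gamma$ at its eigenvalues by \eqref{key}. By \eqref{mono}, $-Y>\sinh2\gamma$ at the zero of $U$ in $I_{N+1}$. Hence \textit{if pair $N$ is real, whether simple or double, then pair $N+1$ is real and simple}. Also $M_N\to\infty$ by \eqref{mono}, so only finitely many pairs are broken.

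\subsection{The median quantization condition revisited}\label{sec:median}

A Borel-summed Voros symbol is a cross-ratio of the subdominant solutions reached by the Stokes lines from its two turning points \cite{GMN,Allegretti}. For the bounce and bion cycles of the ITW, these cross-ratios are
\begin{equation}\label{dict}
\Pi_{B_1}=\frac{W_{-2,1}W_{-1,0}}{W_{-2,-1}W_{0,1}}=-\frac{2Y}{\epsilon^2},\qquad
\Pi_{B_2}=\frac{W_{-2,1}W_{-3,2}}{W_{-3,-2}W_{1,2}}=Y^2 .
\end{equation}
Here we used $W_{-2,1}=-2ie^{\pi\beta/2}Y$ and $W_{-3,2}=-2ie^{-\pi\beta/2}Y$, which follow from \eqref{rot}. We take \eqref{dict} as the definition for all parameters, so that no summability is assumed. Equation \eqref{Ysc} below reproduces the Weber-type formulas of \cite{KMPT} for both symbols. The two symbols are not independent, since $\Pi_{B_2}/\Pi_{B_1}^2=e^{-\pi\beta}$ at every energy.

For real $\lambda\ge\lambda_{\min}$, put $K=\sqrt{(1+\Pi_{B_1})(1+\Pi_{B_2})}$. By \eqref{surf}, the formula
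\begin{equation}\label{JNP}
\epsilon^2K\,e^{iJ_{\rm NP}}=\epsilon^2+Y(XY-1)+i\epsilon YU
\end{equation}
defines a real angle $J_{\rm NP}\in(-\pi,\pi]$. With $\Pi_A=-e^{-iJ_{\rm NP}}$, its real part reads
\begin{equation}
K\big(\Pi_A+\Pi_A^{-1}\big)+2+\Pi_{B_1}=-\frac{2Y^2}{\epsilon^2}\,X .
\end{equation}
The vanishing of the left-hand side is precisely the median QC of \cite{KMPT}, which fixes $J_{\rm NP}$ up to sign. Its discriminant is
\begin{equation}
{\rm Disc}=\tfrac14\Pi_{B_1}^2-\Pi_{B_2}(1+\Pi_{B_1})=\frac{2Y^2}{\epsilon^2}\,(Y+\sinh2\gamma).
\end{equation}

At a real eigenvalue, \eqref{key} and its $\lambda$-derivative give
\begin{equation}\label{onshell}
{\rm Disc}=-\frac{Y^2U^2}{\epsilon^2},\qquad (\epsilon^2-Y)\,\dot X=-\epsilon^2\big(\dot Y+U\dot U\big).
\end{equation}
Relation \eqref{old} therefore holds exactly when $U=0$. In that case $\dot X>0$ by \eqref{mono}, and the eigenvalue is the lower member of a real simple pair. At an exceptional point we have instead
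\begin{equation}\label{UU}
U\dot U=-\dot Y>0 .
\end{equation}
Hence $U\ne0$, which gives ${\rm Disc}<0$ and $J_{\rm NP}\neq0$. This proves R3.

\section{Exceptional points}\label{sec:EP}

It remains to solve \eqref{EP}. We first show that every exceptional point is crossed in the same direction, which gives uniqueness. The semi-classical limit then gives existence.

\subsection{A bilinear identity}\label{sec:bilinear}

Let $(\lambda,g,\beta)$ be real, and let $\mathrm d$ be the exterior derivative in these variables. All two-forms are evaluated on the vectors $(\partial_\lambda,\delta)$, where $\delta=\delta g\,\partial_g+\delta\beta\,\partial_\beta$. With $\rho=|a/b|$, we prove that
\begin{equation}\label{darboux}
\mathrm d\theta\wedge\mathrm d\log\rho=\frac\pi4\,\delta g+(\dot\theta_a-\dot\theta_b)\,\delta\gamma .
\end{equation}

\head{Norms} Integrating $W(\bar f,\dot f)'=-|f|^2$ gives $\|f\|^2=|a|^2\partial_\lambda(a_1/a)+2i\dot a/a$. The real parts of this identity and of its dual are
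\begin{equation}\label{norms}
\|f\|^2=2\dot\theta_a+|a|^2\partial_\lambda\frac{X}{|a|^2},\qquad
\|h\|^2=2\dot\theta_b-|b|^2\partial_\lambda\frac{Y}{|b|^2}.
\end{equation}

\head{Contour integral} Define
\begin{equation}
R_k=\frac{y_k\,\mathrm dy_{k+1}-y_{k+1}\,\mathrm dy_k}{W_{k,k+1}},\qquad
\Omega_k=R_k\wedge\mathrm dq,\qquad u_k=R_k\big|_{z=0},\qquad m_k=\frac{y_k'(0)}{y_k(0)} .
\end{equation}
Each $\Omega_k$ is entire in $z$. The rays $\ell_0:\arg z=\pi/8$ and $\ell_1:\arg z=3\pi/8$ divide the first quadrant into three sectors. Going counterclockwise, we use $\Omega_{-1}$, $\Omega_0$ and $\Omega_1$ in them. In each closed sector, \eqref{sib} gives
\[
R_k(\partial_\lambda)=-\frac1{4z^5}+O(z^{-7}),\qquad R_k(\delta)=-\frac{\delta g}{2z}+O(z^{-3}\log z).
\]
Since $\dot q=1$ and $\delta q=-2z^4\delta g+O(z^2)$, we have $\Omega_k=\delta g/z+O(z^{-3}\log z)$.

The difference $y_{k+1}-y_{k-1}$ is a multiple of $y_k$, so $R_k-R_{k-1}$ is $y_k^2$ times a form independent of $z$. Moreover, $W(y_k,\mathrm dy_k)'=-y_k^2\,\mathrm dq$ implies $\int_{\ell_k}y_k^2\,\mathrm dq\;dz=y_k(0)^2\,\mathrm dm_k$. Hence
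\[
\int_{\ell_k}(\Omega_k-\Omega_{k-1})\,dz=(u_k-u_{k-1})\wedge\mathrm dm_k .
\]
Cauchy's theorem in the three sectors, truncated at radius $r\to\infty$, now yields
\begin{equation}\label{cauchy}
\int_0^r\Omega_{-1}dz-\int_0^{ir}\Omega_1dz-u_{-1}\wedge\mathrm dm_0+u_0\wedge\mathrm d(m_0-m_1)+u_1\wedge\mathrm dm_1+\frac{i\pi}2\delta g=o(1).
\end{equation}

\head{Imaginary parts} On the real axis $R_{-1}=|f|^2\mathrm d\arg f$, so the first integral is real. On the imaginary axis, \eqref{rot} gives $R_1=-|h|^2(\mathrm d\gamma+i\,\mathrm d\arg h)$, so $\Im\int_0^{ir}\Omega_1dz\to\|h\|^2\delta\gamma$. At the origin,
\begin{gather*}
u_{-1}=-|a|^2\mathrm d\theta_a,\qquad u_0=\frac{\mathrm d\log[y_1(0)/y_0(0)]}{m_1-m_0},\qquad u_1=|b|^2(i\,\mathrm d\theta_b-\mathrm d\gamma),\\
m_0=\frac{X+i}{|a|^2},\qquad m_1=-\frac{1+iY}{|b|^2},\qquad m_1-m_0=\frac{-2i}{y_0(0)y_1(0)} .
\end{gather*}
In particular, $u_0\wedge\mathrm d(m_0-m_1)=2\,\mathrm d\log y_1(0)\wedge\mathrm d\log y_0(0)$. The three algebraic terms of \eqref{cauchy} therefore contribute
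\begin{align*}
\Im\big[-u_{-1}\wedge\mathrm dm_0\big]&=-2\,\mathrm d\theta_a\wedge\mathrm d\log|a|,\\
\Im\big[u_0\wedge\mathrm d(m_0-m_1)\big]&=2\,\mathrm d\theta_a\wedge\mathrm d\log|b|-2\,\mathrm d\theta_b\wedge\mathrm d\log|a|+2\dot\theta_a\,\delta\gamma,\\
\Im\big[u_1\wedge\mathrm dm_1\big]&=2\,\mathrm d\theta_b\wedge\mathrm d\log|b|-|b|^2\partial_\lambda\big(Y/|b|^2\big)\,\delta\gamma .
\end{align*}
Inserting these in \eqref{cauchy} and using \eqref{norms} for $\|h\|^2$ gives \eqref{darboux}.

\head{Transversality} Divide \eqref{wr} by $ab$ and use \eqref{XY}. The real part of the result is
\begin{equation}
1+\frac{X}{\rho^2}=\frac{\epsilon}{\rho}\,(\sin\theta-\cos\theta).
\end{equation}
At a point where $X=0$, take the logarithmic differential and wedge it with $\mathrm d\theta$. By \eqref{darboux},
\[
\rho^{-2}\,\mathrm d\theta\wedge\mathrm dX=-\mathrm d\theta\wedge(\mathrm d\gamma+\mathrm d\log\rho)=-\tfrac\pi4\big(\delta g+2\dot\theta_a\,\delta\beta\big).
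\]
At an exceptional point $\dot X=0$ as well, and \eqref{norms} gives $2\dot\theta_a=\|f\|^2$. We conclude that
\begin{equation}\label{trans}
\delta X=-\frac{\pi\rho^2}{4\dot\theta}\,\big(\delta g+\|f\|^2\,\delta\beta\big).
\end{equation}
Thus $\partial_gX<0$ and $\partial_\beta X<0$ at \textit{every} exceptional point.

\subsection{Semi-classical limit}\label{sec:sc}

We return to the ITW and write
\begin{equation}
p=(x^2-x_0^2)\sqrt{4-x^2},\qquad\omega=2x_0\sqrt{4-x_0^2},\qquad E=\hbar\omega\cF,\qquad \eta=e^{-\frac{S_2}{2\hbar}}\Big(\frac{\cC}{\hbar}\Big)^{\cF},
\end{equation}
where $\cC=x_0^3(4-x_0^2)^{5/2}$. We show that
\begin{align}
Y&=-\eta\Big[\frac{\sqrt{2\pi}}{\Gamma(\frac12+\cF)}+O(\hbar^{1/5})\Big],\label{Ysc}\\
\cE&=\frac{\epsilon}{\eta}\Big[\frac{i\sqrt{2\pi}\,e^{-i\pi\cF}}{\Gamma(\frac12-\cF)}+O(\hbar^{1/5})\Big],\label{Esc}
\end{align}
uniformly for $(x_0,\cF)$ in compact subsets of $(0,2)\times\mathbb C$.

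\head{Reduction to Wronskians} Let $\psi_e$ and $\psi_o$ be an even and an odd solution. Evaluating Wronskians at the origin, and using \eqref{XY} and \eqref{rot}, we find
\begin{equation}\label{cr}
\frac{2iY}{1+iY}=-\frac{W(y_1^\#,y_1)\,W(\psi_e,\psi_o)}{W(y_1^\#,\psi_o)\,W(y_1,\psi_e)},\qquad
\frac{a_1b}{a_1b+iab_1}=\frac{W(y_0,\psi_e)\,W(y_1,\psi_o)}{W(y_0,y_1)\,W(\psi_e,\psi_o)} .
\end{equation}
These ratios do not depend on how the solutions are normalized. We compute them near the well, in the variable $\xi=(x-x_0)\sqrt{2\omega/\hbar}$, and match at $|\xi|=L=\hbar^{-1/10}$.

\head{Outer region} The equation is $\psi''=Q\psi$ with $Q=(p^2-2E)/\hbar^2$. The Liouville--Green theorem (\cite{Olver}, Chapter 6, Theorem 11.1) applies on any path along which $\Re\int\sqrt Q\,dx$ is monotone. It provides solutions $Q^{-1/4}e^{\pm\int\sqrt Qdx}(1+r_\pm)$, where $r_\pm$ and $Q^{-1/2}r_\pm'$ are $O(e^{\mathcal V}-1)$ and $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})''dx|$.

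We use the segment $[0,x_0]$ and the rays $x=x_0+se^{i\alpha}$ with $\alpha=\pi/8$ and $\alpha=5\pi/12$. These rays end in the sectors where $y_0$ and $y_1$ decay. On them,
\[
\arg(e^{i\alpha}p)=2\alpha+\arg(x+x_0)+\tfrac12\arg(2+x)+\tfrac12\arg(2-x)\in\big[\tfrac52\alpha-\tfrac\pi2,\ \tfrac72\alpha\big].
\]
For both values of $\alpha$, this interval contains no odd multiple of $\pi/2$. For $|\xi|\ge L$ we have $\hbar^2Q/p^2=1+O(L^{-2})$. The theorem therefore applies on all three paths, with $\mathcal V=O(L^{-2})$.

\head{Inner region} For $|\xi|\le L$, the equation reads $\partial_\xi^2\psi=[\frac14\xi^2-\cF+O(\hbar^{1/2}\xi^3)]\psi$. The Weber functions that decay along $\arg\xi=\pi/8$, $5\pi/12$ and $\pi$ are, respectively,
\[
w_0=D_{\cF-\frac12}(\xi),\qquad w_1=D_{-\cF-\frac12}(-i\xi),\qquad w_2=D_{\cF-\frac12}(-\xi).
\]
At $|\xi|=L$, the logarithmic derivatives of $y_0$, $y_1$ and $\psi_{e,o}$ agree with those of $w_0$, $w_1$ and $w_2$ up to a relative error $O(L^{-2})$. We continue inward by variation of constants. This is the direction in which $w_j$ grows, and its product with a dominant Weber solution is $O(1/(1+|\xi|))$. Gronwall's inequality then bounds the additional error by $O(\hbar^{1/2}L^3)$. After normalization, the Cauchy data at $\xi=0$ thus agree with those of the $w_j$ up to $O(\hbar^{1/5})$. The Wronskians in $\xi$ are (\cite{DLMF}, Section 12.2)
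\begin{gather*}
W(w_0,w_2)=\frac{\sqrt{2\pi}}{\Gamma(\frac12-\cF)},\qquad W(w_1^\#,w_1)=\frac{i\sqrt{2\pi}}{\Gamma(\frac12+\cF)},\\
W(w_0,w_1)=W(w_1^\#,w_2)=W(w_1,w_2)^{-1}=e^{i\pi(\frac{\cF}2+\frac14)} .
\end{gather*}

\head{The small Wronskian} Normalize $\psi_e(0)=1$ and $\partial_x\psi_o(0)=|p(0)|/\hbar$, so that their Wronskian in $\xi$ is exactly $|p(0)|/\sqrt{2\omega\hbar}$. At $\xi=-L$, both solutions equal
\[
\frac12\Big|\frac{p(0)}{p(x)}\Big|^{1/2}\exp\int_0^x\Big(\frac{|p|}{\hbar}-\frac{\omega\cF}{|p|}\Big)dx
\]
up to a relative error $O(\hbar^{1/5})$. The two integrals are
\[
\int_0^x\frac{|p|}{\hbar}dx=\frac{S_2}{4\hbar}-\frac{\xi^2}4+O(\hbar^{1/5}),\qquad
\int_0^x\frac{\omega}{|p|}dx=\log\frac{x_0(4-x_0^2)}{2(x_0-x)}+O(x_0-x),
\]
where the second follows from the substitution $x=2\sin\phi$. Hence $\psi_{e,o}\simeq n\,w_2$ with $n^2=|p(0)|/(2\eta\sqrt{2\omega\hbar})$. The normalized Wronskian is
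\[
W(\psi_e/n,\psi_o/n)=2\eta\,\big(1+O(\hbar^{1/5})\big).
\]
Substituting in \eqref{cr}, and using \eqref{wr} and \eqref{PR}, proves \eqref{Ysc} and \eqref{Esc}.

\head{Identification of the lobes} Both $\eta$ and $\eta\epsilon^{-2}=\frac12e^{-S_1/\hbar}(\cC/\hbar)^{\cF}$ are exponentially small. Uniformly for $0\le c\le2\cosh\gamma$, \eqref{Esc} therefore gives
\begin{equation}\label{TU}
\frac\eta\epsilon\,(T+c)=\frac{\sqrt{2\pi}\cos\pi\cF}{\Gamma(\frac12-\cF)}+O(\hbar^{1/5}),\qquad
\frac\eta\epsilon\,U=\frac{\sqrt{2\pi}\sin\pi\cF}{\Gamma(\frac12-\cF)}+O(\hbar^{1/5}).
\end{equation}
Apply Rouch\'e's theorem in a fixed large disc. The function $T+c$ has two zeros within $O(\hbar^{1/10})$ of each positive half-integer, one simple real zero near each negative half-integer, and no others. Setting $c=0$, we find a short lobe at each of $\frac12,\frac32,\dots$ and long lobes close to $(-\frac32,-\frac12)$, $(-\frac72,-\frac52)$, and so on.

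By the continuity in (H1), each pair stays near the endpoints of its lobe as $c$ increases to $2\cosh\gamma$. By \eqref{Ysc}, the pairs of the long lobes belong to $Y$ and those of the short lobes do not. The short lobe at $\cF=N+\frac12$ is therefore $I_N$, and the long lobes are $I_{-1},I_{-2},\dots$. For fixed $N\ge0$ and $\hbar\to0$, we obtain two conclusions.
\begin{itemize}
\item[(a)] Pair $-1-N$ is real and simple.
\item[(b)] On $I_N$ we have $-Y=\Delta_N(1+o(1))$. Since $U$ vanishes somewhere in $I_N$,
\begin{equation}\label{MN}
M_N=\Delta_N\,(1+o(1)),\qquad \Delta_N=\frac{\sqrt{2\pi}}{N!}\Big(\frac{\cC}{\hbar}\Big)^{N+\frac12}e^{-\frac{S_2}{2\hbar}} .
\end{equation}
\end{itemize}

\subsection{The phase diagram}

Fix $N\ge0$. Let $G_N(g,\beta)$ be the value of $X$ at the critical point of $T$ in $I_N$. This function is real-analytic, because the critical point is non-degenerate. By \eqref{prod} and $Y<0$, pair $N$ is real and simple, double, or non-real according as $G_N$ is positive, zero, or negative. At a zero of $G_N$ we have $\dot X=0$, so $\delta G_N=\delta X$ is given by \eqref{trans}.

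\head{Uniqueness} The function $g\mapsto G_N(g,\beta)$ has a negative derivative at each of its zeros. It therefore has at most one zero.

\head{Existence} Fix $\beta>\beta_*$. By \eqref{map}, the limit $g\to+\infty$ is an ITW with $x_0\to1$ and $\hbar\to0$. By (b), $M_N\to0<\sinh2\gamma$, so pair $N$ is non-real for large $g$. The duality $(g,\lambda)\to(-g,-\lambda)$ exchanges $X$ and $Y$, and hence pairs $N$ and $-1-N$. By (a), pair $N$ is thus real and simple as $g\to-\infty$. It follows that $G_N$ has exactly one zero, $g=g_N(\beta)$.

\head{Shape of the curves} By the implicit function theorem and \eqref{trans}, $g_N$ is real-analytic and
\begin{equation}\label{slope}
\frac{dg_N}{d\beta}=-\int_0^\infty|f|^2dz<0 ,
\end{equation}
where $f$ is the coalesced eigenfunction with unit flux. Section~\ref{sec:eq} shows that $g_N<g_{N+1}$ and that $g_N\to\infty$ as $N\to\infty$. Since $G_N(g,\beta_*)>0$ for every $g$, we also have $g_N\to\infty$ as $\beta\downarrow\beta_*$.

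At the double eigenvalue $\lambda_c$, \eqref{prod} gives $\ddot X=\epsilon\ddot T/Y<0$. The two eigenvalues therefore behave as
\begin{equation}
\lambda=\lambda_c\pm\sqrt{2\,(\partial_gX/\ddot X)\,(g_N-g)}+O(g-g_N),\qquad \partial_gX/\ddot X>0 .
\end{equation}
This completes the proof of R2.

\subsection{Exceptional points of the triple-well}

In the ITW with $x_0>1$, both $g$ and $\beta$ increase when $x_0$ increases or $\hbar$ decreases. By \eqref{slope}, so does $g-g_N(\beta)$. This has three consequences.
\begin{itemize}
\item For $x_0\le1$, the spectrum is real for every $\hbar$, by R1.
\item For $1<x_0<2$, pair $N$ is real for large $\hbar$ by R1, and non-real for small $\hbar$ by \eqref{MN}. It has exactly one exceptional point $\hbar_N(x_0)$, and $\hbar_0>\hbar_1>\cdots$.
\item At fixed $\hbar$, pair $N$ has at most one exceptional point $x_{{\rm cr},N}$, and those that exist increase strictly with $N$. This proves the hierarchy observed numerically in \cite{KMPT}.
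\end{itemize}

\head{Location} For small $\hbar$, pair $N$ is real at $x_0=1$ and non-real at $x_0=\frac32$, so $x_{{\rm cr},N}$ lies between these values. There \eqref{EP} and \eqref{MN} give
\[
2\gamma=\frac{2\pi}{\hbar}(x_0^2-1)-\log2=\Delta_N\,(1+o(1)).
\]
Thus $x_0^2-1$ equals $\hbar\log2/2\pi$ up to an exponentially small term. At $x_0=1$ we have $\cC=9\sqrt3$, $S_2=3\sqrt3$ and $\partial S_2/\partial(x_0^2)=2\sqrt3+\frac{4\pi}3$. It follows that $\Delta_N=\Delta_N^*(1+o(1))$, which proves the first formula in \eqref{asym}.

\head{Non-perturbative correction} At the exceptional point $\epsilon\to1$, and $U^2\le2|Y|\to0$ by \eqref{key}. The errors in \eqref{Ysc} and \eqref{TU} are analytic in $\cF$, so Cauchy's estimate allows us to differentiate them. We obtain
\[
-\partial_\cF Y=\Delta_N\log\frac1\hbar\,(1+o(1)),\qquad \partial_\cF U=-\frac{2\pi}{\Delta_N}\,(1+o(1)).
\]
Then \eqref{UU} gives $U=-\frac1{2\pi}\Delta_N^2\log\frac1\hbar\,(1+o(1))$. Finally, \eqref{JNP} gives $J_{\rm NP}=YU\,(1+o(1))$, which is the second formula in \eqref{asym}. This completes the proof of R4.

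\head{Remark} Relation \eqref{old} replaces the maximum in \eqref{EP} by the value at the zero of $U$. Both are $\Delta_N(1+o(1))$, which explains why \eqref{old} locates the transition well. The factor $\log(1/\hbar)$ in $J_{\rm NP}$ comes from the energy dependence of the tunneling symbols.

\section{Discussion and outlook}\label{sec:end}

By \eqref{prod}, the PT-symmetric spectrum and its dual together solve a single Floquet problem with the real multiplier $-e^{\gamma}$. This is a Hatano--Nelson problem whose imaginary flux, for the ITW, is
\[
\gamma=\frac{S_2-2S_1}{4\hbar}-\frac12\log2 .
\]
The competition between bounce and bion identified in \cite{KMPT} thus enters through one exact, energy-independent number. A pair of levels becomes complex when $\gamma$ exceeds the height of the corresponding slit of the comb. By \eqref{trans}, increasing $g$ or $\beta$ further never brings it back.

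Our analysis agrees with the median QC of \cite{KMPT}. It changes the identification of the exceptional point, and the exact cancellation of non-perturbative corrections proposed there fails at three-instanton order. We have computed only the leading term of this remainder, at fixed $N$, and have not studied its resurgent structure.

The reduction relies on parity and on the degree being six, which together make a quarter turn a symmetry of the family. The contour argument of Section~\ref{sec:bilinear} is less tied to these features. It is natural to ask whether it can fix the orientation of the level crossings of the cubic oscillator, where a substitute for the Hill discriminant would also be needed.

\end{document}
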